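# Iterated supersymmetric transformations with thresholds and exactly solvable potentials for any finite set of resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-conservative supersymmetric transformations of the $N$-channel radial Schrödinger equation with thresholds are iterated to arbitrary order. A finite chain is shown to reproduce exactly any finite set of bound states, virtual states and resonances, with prescribed residues and Riemann sheets, together with prescribed scattering matrices at finitely many energies. The potential is bounded, short ranged and given in closed form. The proof rests on a conversion of rational $K$ matrices into local potentials, exact up to explicit diagonal phases. A necessary and sufficient condition for dispensing with these phases is obtained. As an example, a potential is given for the Flatté amplitude.

---

In a single channel, supersymmetric (Darboux) transformations solve the inverse scattering problem very economically. Each one multiplies the scattering matrix by a rational factor of first order, so that a rational fit of the data turns, pole by pole, into an exactly solvable potential [1]. A comparable method exists for two coupled channels with equal thresholds [2].

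Different thresholds have proved much harder, because the usual transformations then cannot create coupling in the scattering matrix [3]. Sparenberg, Samsonov, Foucart and Baye removed this obstacle with non-conservative transformations, whose factorization solution is finite and invertible at the origin [4]. From one such transformation they obtained a potential of Cox [5] and a two-channel model with one adjustable resonance. They left iteration as an open problem.

Later work analyzed a single transformation in depth [6,7]. It yields at most $N$ bound states and $(N-1)2^{N-2}$ resonances, and its parameters have been expressed through these states for $N=2$. The review [2] still describes it as a first step. Formulas exist for longer chains [8] and for potentials of higher order [5], but to our knowledge no rule selects their parameters so as to give both the desired data and a regular potential. The recent Marchenko inversion with thresholds of Ref. [9] is approximate and numerical.

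Such a rule is needed because coupled-channel data usually come as lists of poles and residues, as tables of scattering matrices, or as $K$-matrix fits such as the multilevel Breit–Wigner and Flatté formulas [10].

This Letter provides the rule for any number of channels. We first convert a rational $K$ matrix into a local potential, up to diagonal phases (statement A). We then determine when the phases can be dropped (statement B). Finally, we prove that chains of non-conservative transformations reproduce any finite set of data exactly (statement C).

Several tools are borrowed. Darboux transformations are known to remove energy-dependent boundary conditions from scalar problems on an interval [11]. The transformation formula below is the matrix binary Darboux transformation, and its combination with realizations of rational matrices is known for problems without thresholds [12]. The interpolation step uses a Loewner matrix [13], whose positivity at large radius is a form of Wigner's causality condition [14].

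As in Ref. [4], we consider $N$ coupled $s$ waves with equal masses. In reduced units,

$$-\psi''+V(r)\psi=k^2\psi,\qquad k=\mathrm{diag}\big(\sqrt{E-\Delta_i}\big),\qquad 0=\Delta_1\le\dots\le\Delta_N, \tag{1}$$

with $V$ real and symmetric. We write $\kappa=-ik$ and $W[\chi,\psi]=\chi^T\psi'-\chi'^T\psi$. The physical sheet, where all $\mathrm{Im}\,k_i>0$, is cut along $[0,\infty)$. The Jost solution behaves as $f(k,r)\sim e^{ikr}$, and the Jost matrix is $F=f^T(k,0)$ [15]. The scattering matrix $S=I+2ik^{1/2}t\,k^{1/2}$ is fixed by requiring that

$$\Psi=[f(k,r)-f(-k,r)](2ik)^{-1}+f(k,r)\,t \tag{2}$$

vanish at the origin. These definitions are made above the highest threshold and continued analytically. Near a bound state, $t\simeq cc^T/(E_b-E)$, where $c$ is the vector of asymptotic normalization constants.

Let $K(E)$ be a real symmetric rational matrix, bounded at infinity. By the symmetric realization theorem [16], applied to $K-K(\infty)$, it can be written with $n$ "levels" as

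$$K(E)=b^T(Z-EX)^{-1}b . \tag{3}$$

Here $X$ and $Z$ are real symmetric $n\times n$ matrices and $b$ is a real $n\times N$ matrix. The constant $K(\infty)$ is carried by a separate block, in which $X=0$, $Z$ is invertible and $b$ has independent rows. On the other block $X$ is invertible.

We take $n$ minimal. There is then no *decoupled level*, i.e., no $x\ne0$ with $b^Tx=0$ and $(Z-EX)x=0$ for some $E$. Moreover, $y^T(Z-EX)^{-1}b\equiv0$ implies $y=0$. The level matrix and the amplitude of this model are

$$L=Z-EX+b\kappa b^T,\qquad t_K=b^TL^{-1}b=(I+K\kappa)^{-1}K, \tag{4}$$

and $S_K$ denotes the corresponding scattering matrix. The case $X>0$ is the multilevel Breit–Wigner formula. Indefinite $X$ allows complex poles of $K$ and residues of either sign.

We call a *state* at energy $E$ a pair $(x,\psi)$, made of a level vector $x\in\mathbb C^n$ and a vector solution of Eq. (1) with $V=0$, such that

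$$\psi(0)=b^Tx,\qquad (Z-EX)x=b\,\psi'(0). \tag{5}$$

For two states, Eq. (5) and the free equation give

$$\langle1|2\rangle_r\equiv x_1^TXx_2+\int_0^r\psi_1^T\psi_2,\qquad (E_1-E_2)\langle1|2\rangle_r=W[\psi_1,\psi_2](r). \tag{6}$$

Two families of states will be used. The *scattering states* are the columns of

$$\big(L^{-1}b,\;\;k^{-1}\sin kr+e^{ikr}t_K\big). \tag{7}$$

The *outgoing states* are the pairs $(x,e^{ikr}b^Tx)$ with $Lx=0$. They exist at the zeros $E_0$ of $\det L$. Such a zero is simple when the kernel is one-dimensional and the norm $\nu$ below is nonzero, and then

$$\nu=-x^T\frac{dL}{dE}x=x^T\big[X+b(2\kappa)^{-1}b^T\big]x,\qquad L^{-1}\simeq\frac{xx^T}{\nu(E_0-E)} . \tag{8}$$

On the physical sheet, $\nu$ is the product (6) of the state with itself at $r=\infty$.

The level vectors of the scattering states at any $n$ distinct energies span $\mathbb C^n$. Indeed, if $y^TL^{-1}b=0$, then $z=L^{-1}y$ obeys $b^Tz=0$ and $(Z-EX)z=y$. Hence $y^T\mathrm{adj}(Z-EX)\,b=0$. This polynomial has degree less than $n$, so it vanishes identically and $y=0$.

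We now choose $m$ *factorization states* $(x_j,\sigma_j)$, with energies $\mathcal E_j$ on the physical sheet. They are of two kinds.

- A *decreasing* state is the outgoing state at a simple zero of $\det L$. Non-real zeros are taken in conjugate pairs.
- A *growing* state is column $i_j$ of Eq. (7) at a negative energy where $L$ is invertible. It grows as $e^{\lambda_jr}$ in channel $i_j$, with $\lambda_j=\sqrt{\Delta_{i_j}-\mathcal E_j}$, and decreases in the other channels. The pairs $(\mathcal E_j,i_j)$ are distinct.

Let $\sigma=(\sigma_1,\dots,\sigma_m)$, $Y=(x_1,\dots,x_m)$ and $A=\mathrm{diag}(\mathcal E_j)$. The potential is

$$V=-2P',\qquad P=\sigma G^{-1}\sigma^T,\qquad G(r)=Y^TXY+\int_0^r\sigma^T\sigma . \tag{9}$$

All entries of $\sigma$ and $G$ are elementary functions. Replacing conjugate pairs of states by their real and imaginary parts leaves $P$ unchanged and makes $G$ real symmetric. This basis is understood whenever signs of $G$ are discussed.

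A free solution $\psi$ at energy $E$ is transformed into

$$\mathcal D\psi=\psi-\sigma G^{-1}g,\qquad g'=\sigma^T\psi,\qquad (A-E)g=W[\sigma,\psi]. \tag{10}$$

To check this, note that $AG-GA=W[\sigma,\sigma]$ by Eq. (6). Differentiating $w=\sigma G^{-1}$ twice then gives $-w''+(\Delta+V)w=wA$, where $\Delta=\mathrm{diag}(\Delta_i)$. Inserting $\mathcal D\psi$ in Eq. (1) leaves $(w'\sigma^T+w\sigma'^T-P')\psi$, which is zero. For a state $(x,\psi)$ we may take $g=Y^TXx+\int_0^r\sigma^T\psi$ at every energy. In this form, $\mathcal D$ annihilates the factorization states.

When $X$ has negative eigenvalues, we need a non-degeneracy condition:

(H) $\det L$ has only simple zeros on the physical sheet, and none on the edges of the cut.

**(A)** *Suppose either that $X\ge0$, or that (H) holds and the decreasing states include all physical-sheet zeros that are non-real or have $\nu<0$. Suppose that the vectors $x_j$ span $\mathbb C^n$, which can always be arranged by adding growing states. Then the potential (9) is real, symmetric, analytic for $r>0$ and exponentially decreasing. At the origin, $V=C/r^2+O(1)$ with $C\ge0$, and $V$ is bounded if and only if $X$ is invertible and $m=n$. Its scattering matrix is*

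$$S=\Omega S_K\Omega,\qquad \Omega=\mathrm{diag}(\Omega_i),\qquad \Omega_i=\prod_{j\ \mathrm{growing},\ i_j=i}\frac{k_i+i\lambda_j}{k_i-i\lambda_j}. \tag{11}$$

*Its negative-energy bound states lie exactly at the physical-sheet zeros of $\det L$ that were not used.*

We first prove that $G(r)$ is invertible for $r>0$. The functions $\sigma_j$ are analytic and linearly independent, so $G$ is strictly increasing. This settles the case $X\ge0$.

In the other case, let $n_-$ denote the number of negative eigenvalues, and let $G_\infty$ be the limit of the block of decreasing states. By Eqs. (6) and (8), $G_\infty=\mathrm{diag}(\nu_j)$ in the complex basis. Thus $n_-(G_\infty)$ is the number of conjugate pairs plus the number of real zeros with $\nu<0$. The block structure of Eq. (3) gives $L^{-1}=O(|E|^{-1/2})$ at infinity. Cauchy's formula then reads

$$L^{-1}(E)=\sum_{j}\frac{x_jx_j^T}{\nu_j(\mathcal E_j-E)}+\frac1\pi\int_0^\infty\frac{\big[L^{-1}b\,(\mathrm{Re}\,k)\,b^T(L^{-1})^\dagger\big](E'+i0)}{E'-E}\,dE', \tag{12}$$

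where the sum runs over all physical-sheet zeros.

Differentiate Eq. (12) at a negative energy. The left side becomes $L^{-1}[X+b(2\kappa)^{-1}b^T]L^{-1}$, which has at least $n_-(X)$ negative eigenvalues when $E$ is low enough. On the right, the integral becomes non-negative and the sum has at most $n_-(G_\infty)$ negative eigenvalues. Therefore $n_-(G_\infty)\ge n_-(X)$, a counting property familiar from Pontryagin spaces.

By monotonicity, $n_-(G(r))\ge n_-(X)$ for all $r$. If $G(r)$ were singular at some $r>0$, strict monotonicity would give $n_-(G(0))>n_-(X)$. This is impossible for $G(0)=Y^TXY$.

Next consider large $r$. Multiply each growing state by $2\lambda_je^{-\lambda_jr}$, which does not change $P$. The growing columns of $\sigma$ then tend to the unit vectors $e_{i_j}$, and the other columns tend to zero. The matrix $G$ tends to the direct sum of $G_\infty$ and the positive Cauchy matrix $\delta_{i_ji_l}/(\lambda_j+\lambda_l)$. All corrections are finite sums of decreasing exponentials times powers of $r$, so $V$ decreases exponentially.

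For $\psi=e^{ik_ir}e_i$, the vector $g$ is obtained by integrating $\sigma^T\psi$ term by term without constants. It follows that $e^{-ik_ir}\mathcal D\psi$ tends to $[1-\sum_l s_l/(\lambda_l+ik_i)]e_i$. The sum runs over the growing states of channel $i$, and $\sum_ls_l/(\lambda_l+\lambda_j)=1$ for each of them. The bracket thus vanishes at $ik_i=\lambda_j$ and equals $\Omega_i$. Hence

$$f(k,r)=\big(\mathcal De^{ikr}\big)\,\Omega^{-1},\qquad \Omega(-k)=\Omega(k)^{-1}. \tag{13}$$

Column $i$ of $f$ is $e^{ik_ir}$ times a rational function of $k_i$. It is finite for $\mathrm{Im}\,k_i\ge0$, since the only poles of $g$ there, at $k_i=i\lambda_j$, are cancelled by $\Omega^{-1}$.

At the origin we use an elementary bound. In a finite-dimensional space of analytic vector functions, for small $r$,

$$|\chi(r)|^2\le\frac{\mathrm{const}}{r}\int_0^r|\chi|^2 . \tag{14}$$

To prove it, choose a basis whose leading monomials are linearly independent and rescale $[0,r]$ to $[0,1]$. The normalized basis then converges uniformly to these monomials.

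Change basis so that $\sigma=(\sigma_a,\sigma_b)$, where $\sigma_a$ corresponds to the kernel of $G(0)$. Let $\Pi_r$ be the orthogonal projector of $L^2(0,r)$ onto the columns of $\sigma_a$, and set $\chi^\perp(r)=(\chi-\Pi_r\chi)(r)$. By Eq. (14), $\chi^\perp(r)=O(\sup_{[0,r]}|\chi|)$. Block inversion gives

$$P=\sigma_aG_{aa}^{-1}\sigma_a^T+\sigma_b^\perp\,\Sigma^{-1}(\sigma_b^\perp)^T,\qquad \Sigma=G_{bb}(0)+O(r). \tag{15}$$

The first term is non-negative and $O(1/r)$ by Eq. (14), and the second is bounded. As $P$ is meromorphic, $P-C/2r$ is analytic for some $C\ge0$, whence $V=C/r^2+O(1)$. Since $\mathrm{tr}\,P=(\ln\det G)'$, $C$ vanishes exactly when $G(0)$ is invertible. This means that $X$ is invertible and $m=n$.

Every state $(x,\psi)$ is transformed into a solution that vanishes at the origin. To see this, write $x=Yy$ and subtract the corresponding combination of factorization states. This leaves the pair $(0,\chi)$ with $\chi=\psi-\sigma y=O(r)$, and

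$$\mathcal D\psi=\chi^\perp-\sigma_b^\perp\Sigma^{-1}\int_0^r\sigma_b^T(1-\Pi_r)\chi=O(r).$$

For $C\ge0$, the solutions vanishing at the origin form an $N$-dimensional space, by Frobenius theory. Applying $\mathcal D$ to the states (7), multiplying on the right by $\Omega$ and using Eq. (13), we therefore obtain the solution (2). Its scattering matrix is given by Eq. (11).

This solution $\Psi$ is finite at the factorization energies. Indeed, the residue at each pole of $L^{-1}$ or $\Omega$ there is built from a factorization state, which $\mathcal D$ annihilates. Wherever $\Psi$ is finite, $W[f,\Psi]=I$, so no regular solution can decrease at infinity. At an unused zero, the outgoing state is transformed into the bound state $f\Omega b^Tx$. This proves (A).

On open channels $|\Omega_i|=1$, so the potential reproduces all moduli $|S_{ij}|$ of the model exactly. It also reproduces all poles away from the factorization energies. The growing states may be taken at arbitrarily low energies, and then $\Omega_i\to\pm1$ on any bounded energy range. These signs can be absorbed in the channel functions. For $X>0$, the growing states can be chosen one at a time with independent level vectors. A Breit–Wigner model with $n$ levels thus gives a bounded potential with only $n$ factorization states.

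Let us now ask when the phases are unnecessary. Call a bounded potential *standard* if column $i$ of its Jost solution is analytic in $k_i$ on a neighborhood of the half plane $\mathrm{Im}\,k_i\ge0$, and if $F\to I$ at infinity on the physical sheet. Bounded potentials of finite range are standard, and so are the bounded potentials (9).

**(B)** *Assume (H). There is a standard potential with $S=S_K$, whose Jost determinant has no zero on the physical sheet or on the cut, if and only if $X$ is invertible and the null vectors of $L$ at its physical-sheet zeros form a basis of $\mathbb C^n$. It is then given by Eq. (9), with all these zeros as factorization states.*

Consider any standard potential with $S=S_K$. For $E>0$, let $k$ and $\hat k$ denote the upper and lower edges of the cut, and put $J=I+2it_K\mathrm{Re}\,k$. Equation (2), continued below the thresholds, and the identity $L(\hat k)=L(k)+2ib(\mathrm{Re}\,k)b^T$ give

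$$F^T(\hat k)=F^T(k)J,\qquad b^TL^{-1}(k)=J\,b^TL^{-1}(\hat k),\qquad \det J=\frac{\det L(\hat k)}{\det L(k)} . \tag{16}$$

Hence $F^Tb^TL^{-1}$ and $\det F/\det L$ have no jump across the cut.

Let $x_1,\dots,x_m$ be all the physical-sheet null vectors. If $y^Tx_j=0$ for all $j$, then $F^Tb^TL^{-1}y$ is entire and vanishes at infinity. It is therefore zero, and $y=0$. So these vectors must span $\mathbb C^n$, and $m\ge n$.

Likewise, $\det F\prod_j(\mathcal E_j-E)/\det L$ is entire. By its growth, it is a polynomial of degree $m-n+\frac12\dim\ker X$, and its zeros are those of $\det F$. It has none exactly when $m=n$ and $X$ is invertible. This proves necessity. Sufficiency follows from (A) with $\Omega=I$ and the same degree count.

We now come to the main result. Take finitely many distinct energies $E_\alpha$, none equal to a threshold and no two complex conjugate. To each, attach one of the following data:

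- a *bound state*, with $E_\alpha<0$ on the physical sheet and a real vector $c_\alpha\ne0$;
- a *resonance*, with $E_\alpha$ non-real and $c_\alpha$ complex, or a *virtual state*, with $E_\alpha<0$ and $c_\alpha$ real or imaginary, on any sheet such that $c_\alpha$ has a nonzero component in some channel with $\mathrm{Im}\,k_i<0$;
- a *scattering matrix*, with $E_\alpha>0$ and any unitary symmetric matrix $S_\alpha$ on the open channels.

The condition on $c_\alpha$ in the second item only says that the state is not square integrable.

**(C)** *For any such data there is a bounded, exponentially decreasing potential (9) with the following properties. At each prescribed pole, $F^Tc_\alpha=0$ and $t\simeq c_\alpha c_\alpha^T/(E_\alpha-E)$. At each prescribed positive energy, the open-channel scattering matrix equals $S_\alpha$. There is no other negative-energy bound state. The potential results from $V=0$ by a finite chain of first-order non-conservative transformations with real factorization energies, and no intermediate potential is singular.*

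The idea is to fix $\Omega$ first, divide it out of the data, and then find a model with $X>0$ to which (A) applies. Choose a length $a$ and an even integer $q$. Put one growing state in every channel at each of the energies $-(2q/a)^2-l$, with $l=1,\dots,q$. From now on $\mathcal E_l$ denotes these $q$ energies. They determine $\Omega$ through Eq. (11), and $\Omega^{-1}\to e^{ika}$ at every data point as $q\to\infty$.

Write $S_\alpha=u_\alpha u_\alpha^T$ with $u_\alpha$ unitary, and define the free solutions

$$\phi_\alpha=e^{ikr}\Omega^{-1}c_\alpha\quad\text{or}\quad \phi_\alpha=k^{-1/2}\,\mathrm{Im}\big(e^{ikr}\Omega^{-1}u_\alpha\big). \tag{17}$$

The second form has one column per open channel and no closed-channel components. Its self-Wronskian vanishes because $\Omega^{-1}u_\alpha$ is unitary. Add the complex conjugate of each resonance function. Collect all $d$ columns in a matrix $\phi$ and their energies in a diagonal matrix $B$. Define

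$$X_{\alpha\beta}=\frac{W[\phi_\alpha,\phi_\beta](0)}{E_\alpha-E_\beta}\ \ (\alpha\ne\beta),\qquad b=\phi(0)^T,\qquad Z=XB+\phi(0)^T\phi'(0). \tag{18}$$

For a pole, set $X_{\alpha\alpha}=1-\phi_\alpha(0)^T(2\kappa)^{-1}\phi_\alpha(0)$. For a scattering matrix, take the block $X_{\alpha\alpha}=\int_0^a(\phi^\circ_\alpha)^T\phi^\circ_\alpha$, where $\phi^\circ$ denotes the functions (17) with $\Omega=I$.

The matrices $X$ and $Z$ are symmetric, and they are real in a basis of real functions. Each column of $\phi$, paired with the corresponding unit vector, satisfies Eq. (5). We call these pairs the *data states*. Those of the poles are outgoing and have norm $\nu=1$.

As $q\to\infty$, $\phi(r)$ tends to $\phi^\circ(r+a)$. The matrices $X$ and $Z$ then tend to

$$X^\circ+\int_0^a\phi^{\circ T}\phi^\circ,\qquad Z^\circ+\int_0^a\big(\phi^{\circ\prime T}\phi^{\circ\prime}+\phi^{\circ T}\Delta\phi^\circ\big), \tag{19}$$

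where $X^\circ$ and $Z^\circ$ do not depend on $a$. Both expressions increase with $a$.

On the span of the $n_b$ bound-state columns, the first expression tends to the identity as $a\to\infty$. For a real vector $y$ outside this span, some component of $\phi^\circ y$ contains a non-decreasing exponential. All exponents in a channel are distinct and nonzero, so both quadratic forms tend to $+\infty$ on $y$.

Monotonicity and compactness of the unit sphere now show that, for large $a$, the first matrix is positive and the second is positive on a subspace of codimension $n_b$. Fix such an $a$, and then a large $q\ge d+d^2$. No $\mathcal E_l$ is then a data energy, and

(P) $X>0$, all $Z-\mathcal E_lX>0$, and $Z$ has at most $n_b$ non-positive eigenvalues.

The model may still have multiple zeros, and it has too few levels to give a bounded potential. Both defects are cured by adding levels. Let $D$ be the matrix of level vectors of the data states, initially the identity. For real vectors $\zeta$ and $\beta$ with $\zeta^TD=\beta^T\phi'(0)$, and for $z>0$ not a data energy, replace

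$$X\to\begin{pmatrix}X&0\\0&1\end{pmatrix},\quad Z\to\begin{pmatrix}Z&\epsilon\zeta\\ \epsilon\zeta^T&z\end{pmatrix},\quad b\to\begin{pmatrix}b\\ \epsilon\beta^T\end{pmatrix},\quad D\to\begin{pmatrix}D\\0\end{pmatrix}. \tag{20}$$

The data states remain states, with the same norms. Property (P) survives for small $\epsilon$.

The coupling of the new level to an old state $(x,\psi)$ of energy $E$ is $\gamma=\zeta^Tx-\beta^T\psi'(0)$. It can be made nonzero unless that state is a combination of data states of energy $E$. Indeed, if $\gamma=0$ for all allowed pairs $(\zeta,\beta)$, then $x=Dy$ and $\psi'(0)=\phi'(0)y$ for some $y$. Equation (5) gives $\psi(0)=\phi(0)y$ and $XD(B-E)y=0$. Since $XD$ is injective, $By=Ey$, as claimed.

We first remove unwanted null vectors of $L$ at the data points, taking the upper edge of the cut for positive energies. A null vector that does not belong to a prescribed pole gives an outgoing state which is not a combination of data states. Choose $\gamma\ne0$ for it.

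Eliminating the new level changes $L$ by a nonzero multiple of $pp^T$, where $p=\zeta+b\kappa\beta$ and $p^Tx=\gamma$. As $L$ is symmetric, $p$ is outside its range, and the kernel loses exactly one dimension. For small $\epsilon$, the kernels at the other data points do not grow. After at most $d^2$ steps, every prescribed pole is a simple zero of $\det L$, and $L$ is invertible at the prescribed positive energies.

A decoupled level can no longer lie at a data energy. By Eq. (6) it is $X$-orthogonal to the data states, so it can be discarded. The model is now minimal with $n\le q$. The $qN$ growing states therefore have a matrix $Y$ of rank $n$.

If $n<qN$, take $y\ne0$ with $Yy=0$. Its components at energy $\mathcal E_l$ define a state, with coupling $\gamma_l$ to a new level. At least one of these states is nonzero, so we can make its $\gamma_l$ nonzero. Under the replacement (20), the old rows of $Y$ change by $O(\epsilon^2)$. The new row, applied to $y$, gives

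$$-\epsilon\sum_l\frac{\gamma_l}{z-\mathcal E_l}+O(\epsilon^3).$$

The sum is nonzero for all but finitely many $z$. Hence $Y$ has rank $n+1$ for small $\epsilon$. Full rank also excludes decoupled levels, since for such a level $Xx$ would be orthogonal to all columns of $Y$. We repeat this step until $n=qN$.

Statement (A) now gives a bounded potential with $S=\Omega S_K\Omega$. By Eqs. (8) and (17), $t$ has the prescribed poles and residues. The transformed pole states are $fc_\alpha$ and vanish at the origin, so $F^Tc_\alpha=0$.

At a prescribed positive energy, $L$ is invertible, so a state is determined by its incoming part. The data states then show that the open block of $S_K$ is $\Omega^{-1}S_\alpha\Omega^{-1}$, as required. Finally, $L$ decreases on the negative axis from positive values to $L(0)\ge Z$. By (P), it has at most $n_b$ zeros there, and these are the prescribed bound states.

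It remains to exhibit the chain. Keep only the states with energies $\mathcal E_1,\dots,\mathcal E_l$, and let $P_l$ and $V_l$ be given by Eq. (9) for these states. Label the first $l-1$ blocks by $<$, and put

$$\Xi=\begin{pmatrix}-G_{<<}^{-1}G_{<l}\\ I\end{pmatrix},\qquad v=\sigma\Xi,\qquad H=\Xi^TG\Xi>0 .$$

By Eq. (10), $v$ is an $N\times N$ solution for $V_{l-1}$ at energy $\mathcal E_l$. Block inversion gives $H'=v^Tv$ and $P_l=P_{l-1}+vH^{-1}v^T$.

The matrix $Q=G(A-\mathcal E_l)+\sigma^T\sigma'$ is symmetric. It satisfies $Q(0)=Y^T(Z-\mathcal E_lX)Y>0$ and $Q'=\sigma'^T\sigma'+\sigma^T(\Delta-\mathcal E_l)\sigma\ge0$. Using $\Xi^TG=(0,H)$ and $\sigma\Xi'=-P_{l-1}v$, we find

$$v^T(v'+P_{l-1}v)=\Xi^TQ\,\Xi>0 . \tag{21}$$

Thus $v$ is invertible for all $r\ge0$, and the superpotential $U=v'v^{-1}$ is symmetric. It defines a regular non-conservative transformation of $V_{l-1}$.

The matrix $(v^T)^{-1}H$ solves the partner equation at the same energy and is also invertible for $r\ge0$. Its superpotential is $-U+vH^{-1}v^T$. The two transformations together add $-2(vH^{-1}v^T)'$ to the potential, and so lead to $V_l$. The final potential is reached in $2q$ steps, which proves (C).

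The simplest illustration has one level and any number of channels. Take $X=1$, $Z=E_0$ and $b=(b_1,\dots,b_N)$ with $b_1\ne0$. Use one growing state in channel 1, at any $\mathcal E<0$ where $L\ne0$. With $\mu_i=\sqrt{\Delta_i-\mathcal E}$ and $x=b_1/(E_0-\mathcal E+\sum_ib_i^2\mu_i)$, the potential is

$$V=-2\left[\frac{\sigma\sigma^T}{x^2+\int_0^r\sigma^T\sigma}\right]',\qquad (\sigma)_i=\delta_{i1}\frac{\sinh\mu_1r}{\mu_1}+x\,b_ie^{-\mu_ir}. \tag{22}$$

It is bounded, and its scattering matrix is the Flatté formula with a background phase in the first channel:

$$S_{ij}=\Omega_i\Omega_j\left[\delta_{ij}+\frac{2i\,b_ib_j\,k_i^{1/2}k_j^{1/2}}{E_0-E-i\sum_lb_l^2k_l}\right],\qquad \Omega_1=\frac{k_1+i\mu_1}{k_1-i\mu_1},\quad \Omega_{i>1}=1 .$$

For $N=2$, a Feshbach pole at $E_R-i\Gamma/2$ has $\mathrm{Re}\,k_1>0>\mathrm{Re}\,k_2$. It is obtained with

$$b_1^2=\frac{\Gamma/2-b_2^2\,\mathrm{Re}\,k_2}{\mathrm{Re}\,k_1}>0,\qquad E_0=E_R-b_1^2\,\mathrm{Im}\,k_1-b_2^2\,\mathrm{Im}\,k_2 .$$

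In the one-resonance model of Ref. [4], the threshold, position and width fix the whole potential. Here the closed-channel coupling $b_2$ and the background $\mathcal E$ remain free. Further resonances only require further levels.

In summary, the iteration problem raised in Ref. [4] has a positive answer for any number of channels and any thresholds. Chains of non-conservative transformations reproduce any finite set of poles, residues and scattering matrices exactly, with a regular potential in closed form. Rational $K$ matrices are converted into potentials up to known phases, and a finite algebraic test decides when these phases can be omitted. The chain in (C) is not claimed to be the shortest, and its potential generally has further poles on unphysical sheets. Higher partial waves, Coulomb interactions and unequal masses are not covered and remain to be studied.

**References**

[1] J.-M. Sparenberg and D. Baye, Phys. Rev. C **55**, 2175 (1997).

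[2] D. Baye, J.-M. Sparenberg, A. M. Pupasov-Maksimov and B. F. Samsonov, J. Phys. A **47**, 243001 (2014).

[3] R. D. Amado, F. Cannata and J.-P. Dedonder, Phys. Rev. A **38**, 3797 (1988); F. Cannata and M. V. Ioffe, J. Phys. A **26**, L89 (1993).

[4] J.-M. Sparenberg, B. F. Samsonov, F. Foucart and D. Baye, J. Phys. A **39**, L639 (2006).

[5] J. R. Cox, J. Math. Phys. **5**, 1065 (1964).

[6] B. F. Samsonov, J.-M. Sparenberg and D. Baye, arXiv:math-ph/0612029.

[7] A. M. Pupasov, B. F. Samsonov and J.-M. Sparenberg, arXiv:0709.0343 and arXiv:0902.1102.

[8] B. F. Samsonov and A. A. Pecheritsin, arXiv:quant-ph/0307145.

[9] N. A. Khokhlov, arXiv:2602.14150.

[10] A. M. Lane and R. G. Thomas, Rev. Mod. Phys. **30**, 257 (1958); S. M. Flatté, Phys. Lett. B **63**, 224 (1976).

[11] P. A. Binding, P. J. Browne and B. A. Watson, J. Comput. Appl. Math. **148**, 147 (2002); N. J. Guliyev, arXiv:1708.07497.

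[12] I. Gohberg, M. A. Kaashoek and A. L. Sakhnovich, Integr. Equ. Oper. Theory **30**, 338 (1998); A. L. Sakhnovich, arXiv:0909.1537; B. Fritzsche, B. Kirstein, I. Ya. Roitberg and A. L. Sakhnovich, arXiv:1701.08011.

[13] A. J. Mayo and A. C. Antoulas, Linear Algebra Appl. **425**, 634 (2007).

[14] E. P. Wigner, Phys. Rev. **98**, 145 (1955).

[15] R. G. Newton, *Scattering Theory of Waves and Particles*, 2nd ed. (Springer, New York, 1982).

[16] B. D. O. Anderson and S. Vongpanitlerd, *Network Analysis and Synthesis* (Prentice-Hall, Englewood Cliffs, 1973).
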